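\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\trep}{\mathtt{trep}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Noncommutative Smooth Models via Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Bruyn proved that a central simple algebra over the function field of a
surface has a noncommutative smooth model exactly when, on some smooth
projective model of its center, it ramifies along disjoint smooth curves. We
give a short proof, using a count of tangent vectors in one direction and the
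trace form in the other. It needs no \'etale slices, no classification of local
quivers, no Artin-Mumford sequence and no prior structure theorem for maximal
orders on surfaces.
\end{abstract}

Not every central simple algebra over a surface has a projective model made of
smooth Cayley-Hamilton orders. Le Bruyn \cite[Theorem 1]{LB} found those which
do, by comparing two lists of local normal forms: one for smooth orders and one
for maximal orders. We obtain the same theorem by asking a much smaller
question of both kinds of orders, namely whether their completed stalks contain
idempotents of reduced trace one.

\section{Smooth orders and models}

Throughout, $k$ is an algebraically closed field of characteristic zero, $K$ is
a function field of transcendence degree two over $k$, and $\Sigma$ is a central
simple $K$-algebra of dimension $n^2$. Orders are finite modules over their
centers, which are noetherian normal domains containing $k$. We write $\tr$ for
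reduced traces, $\Tr$ for the trace of a matrix and $E_{ij}$ for the matrix
units.

Let $A$ be a $C$-order of degree $n$, so that $\tr(A)=C$, and let $T$ be a
commutative $k$-algebra. A $k$-algebra map $\phi:A\to M_n(T)$ is \emph{trace
preserving} if
\[
\phi(\tr a)=\Tr(\phi(a))\cdot 1\qquad\text{for all } a\in A.
\]
Such a map sends $C$ to scalar matrices. When $C$ is affine, these maps are the
$T$-points of an affine $k$-scheme of finite type $\trep_n A$. By Procesi's
theorem \cite{Procesi}, $C$ is the ring of invariant functions for the
conjugation action of $GL_n$ on this scheme. In particular
$\trep_n A\to\Spec C$ is surjective.

\begin{definition}[\cite{LB}]
The order $A$ is a \emph{smooth Cayley-Hamilton order} if the scheme $\trep_n A$
is smooth. A \emph{noncommutative smooth model} of $\Sigma$ consists of a normal
projective surface $X$ with function field $K$ and an $\Oscr_X$-order $\Ascr$ in
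$\Sigma$ which restricts to smooth Cayley-Hamilton orders on an affine open
cover.
\end{definition}

For an order $A$ in $\Sigma$ the scheme $\trep_n A$ is connected, because $GL_n$
and $\Spec C$ are. Over the dense open set where $A$ is Azumaya its fibers are
copies of $PGL_n$. Hence
\begin{equation}\label{dim}
\text{if $\trep_n A$ is smooth, it is irreducible of dimension } n^2+1.
\end{equation}

\begin{definition}
Let $\Ascr$ be a maximal order in $\Sigma$ on a smooth surface $S$ with function
field $K$. An irreducible curve $D\subset S$ is \emph{ramified} if $\Ascr$ is not
Azumaya at the generic point of $D$. The \emph{ramification divisor} is the
union, possibly empty, of the ramified curves.
\end{definition}

\section{The strategy}

The proof in \cite{LB} starts from the classification of smooth orders on
surfaces in \cite{LBlocal}, which rests on Luna's slice theorem and on the
invariant theory of quivers \cite{LBP}; see \cite{LBbook} for an account of this
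theory. It then uses the Artin-Mumford sequence \cite{AM} and Artin's local
description of maximal orders \cite{Artin}. Chan and Ingalls later gave a
streamlined approach to such descriptions \cite[\S\S 2--3]{CI}, which first
identifies the local Brauer class and then uses Morita theory and global
dimension two. We know of no other route to the theorem.

We keep the idea of \cite{LB} that local splitting is what matters, but reach it
directly from both sides. In section~\ref{nec} we show that a completed stalk
without an idempotent of trace one produces more tangent vectors than
\eqref{dim} allows. These vectors form part of the marked quiver description in
\cite{LBlocal}, and the inequality $s_i\geq e_i$ used there is an instance of the
easy half of the simplicity criterion of \cite{LBP}.

In section~\ref{suf} we deduce the shape of a maximal order along a smooth
ramification curve from a single inclusion, which is a weak form of the
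classical formula for the different. That shape is due to Artin, and its
relation with the cyclic quiver is in \cite{LBlocal,LB}. On the way we restrict
to a transversal curve; such restrictions are studied in \cite{BBG}. We prove
everything we need from the papers named so far in this section.

Besides Procesi's theorem, we use only the following standard facts.

\begin{enumerate}
\item[(a)] Let $f,g$ be nonzero idempotents of a central simple $F$-algebra
$\Delta$, with $F\supset k$. Then $\tr f$ is a positive integer,
$\dim_F f\Delta g=\tr f\cdot\tr g$, and $f\Delta f$ is central simple of degree
$\tr f$, its reduced trace being the restriction of $\tr$. (Extend scalars to
split $\Delta$.) If $\tr f=1$, the action on $\Delta f$ identifies $\Delta$ with
a matrix algebra over $F$.

\item[(b)] Let $\Lambda$ be a finite algebra over a complete noetherian local
$k$-algebra with residue field $k$, and let $J$ be its radical. Idempotents and
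matrix units lift modulo $J$ \cite[\S 6]{Reiner}. So $\Lambda=B\oplus J$ for a
subalgebra $B$ which is a product of matrix algebras over $k$, and $f\Lambda f$
is local with residue field $k$ for every primitive idempotent $f$.

\item[(c)] The trace dual $A^\vee=\{z : \tr(zA)\subset C\}$ of a $C$-order $A$
is an $A$-bimodule. Suppose that $A$ is free over $C$ and let $G$ be a Gram
matrix of the form $\tr(ab)$. For $x\in C$, the inclusion $xA^\vee\subset A$
means that $xG^{-1}$ has entries in $C$. The order $A$ is Azumaya if and only if
$G$ is invertible over $C$.

\item[(d)] Maximal orders exist. They are reflexive, hence locally free on a
smooth surface, and stay maximal under localization. Over a discrete valuation
ring, the nonzero two-sided ideals of a maximal order are the powers of its
radical, and its completion is maximal. Over a complete discrete valuation ring,
all maximal orders in a given algebra are conjugate, and Azumaya orders are
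maximal. See \cite{AG} and \cite[\S\S 10, 11, 17, 18]{Reiner}.

\item[(e)] Every central simple algebra over $k((x))$ is a matrix algebra
\cite[X, \S 7]{Serre}.

\item[(f)] The completed local rings of a normal variety are normal domains
\cite[VIII, \S 13]{ZS}. A projective surface has a projective resolution
\cite{Lipman}, and finitely many irreducible curves on it become smooth and
disjoint after blowing up points \cite[V.3]{Hartshorne}.

\item[(g)] Call a finite dimensional commutative local $k$-algebra a \emph{test
ring}. A $k$-scheme $Y$ of finite type is smooth if $Y(T')\to Y(T)$ is onto for
every surjection $T'\to T$ of test rings \cite[17.14.2]{EGA}.
\end{enumerate}

For an irreducible curve $D\subset S$, let $\hat\Oscr_D$ be the completed local
ring at its generic point and $\hat K_D$ the fraction field of $\hat\Oscr_D$. By
(c) and (d),
\begin{equation}\label{unram}
D \text{ is unramified}\iff
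\Sigma\otimes_K\hat K_D \text{ contains an Azumaya $\hat\Oscr_D$-order}.
\end{equation}
In particular, all maximal orders on $S$ have the same ramification divisor.

\section{Idempotents in smooth orders}\label{nec}

Let $A$ be an order in $\Sigma$ with affine center $C$, and let $p$ be a closed
point of $\Spec C$. Let $(R,\m)$ be the completion of $C$ at $p$ and $F$ its
fraction field. Then $\Lambda=A\otimes_C R$ is an order in
$\Delta=\Sigma\otimes_K F$. Write $\Lambda=B\oplus J$ as in (b). Choose primitive
idempotents $f_1,\dots,f_r$, one in each simple factor of $B$, and put
$e_i=\tr f_i$.

Since $B\otimes_k B^{op}$ is semisimple, the ideal $I=J^2+\m\Lambda$ has a
$B$-bimodule complement $W$ in $J$. Thus
\begin{equation}\label{W}
\Lambda=B\oplus W\oplus I,\qquad
W\simeq\bigoplus_{i,j} Bf_i\otimes_k f_iWf_j\otimes_k f_jB .
\end{equation}
Choose a $k$-basis of each $f_iWf_j$, call its elements the \emph{arrows} from
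$i$ to $j$, and let $a_{ij}$ be their number. We evaluate a path by multiplying
its arrows from left to right, the empty path at $i$ being $f_i$.

The radical of $\Lambda/\m\Lambda$ is nilpotent and $W$ spans it modulo its
square, so $B$ and $W$ generate $\Lambda/\m\Lambda$. By Nakayama's lemma they
generate the $R$-algebra $\Lambda$, and hence the $F$-algebra $\Delta$. As
$f_iBf_i=kf_i$ and $f_iBf_j=0$ for $i\neq j$, it follows that
\begin{equation}\label{paths}
f_i\Delta f_j \text{ is spanned over $F$ by the paths from $i$ to $j$.}
\end{equation}
Finally, put
\[
s_i=\sum_{j\neq i}a_{ij}e_j,\qquad w_i=a_{ii}(e_i^2-1)+e_i(s_i-e_i).
\]

\begin{lemma}\label{tangent}
At some point over $p$, the tangent space of $\trep_n A$ has dimension at least
$n^2+\sum_i w_i$.
\end{lemma}

\begin{proof}
Take a $k$-point $\phi$ over $p$. It is a representation of $\Lambda/\m\Lambda$,
which is a quotient of $A$. Passing to the sum of its composition factors
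changes no traces, so we may assume that $\phi(J)=0$. The $i$-th simple
$B$-module occurs in $\phi$ with multiplicity $\Tr\phi(f_i)=e_i$. Tangent vectors
at $\phi$ are the linear maps $\delta:A\to M_n(k)$ for which
$\phi+\epsilon\delta$ is a trace preserving algebra map to
$M_n(k[\epsilon]/(\epsilon^2))$. We exhibit two spaces of these, all factoring
through $\Lambda/\m\Lambda$.

Conjugation gives the maps $\delta=[\xi,\phi(-)]$ with $\xi\in M_n(k)$. They
vanish on $J$. The centralizer of $\phi(\Lambda)=\phi(B)$ has dimension
$\sum e_i^2$, so they form a space of dimension $n^2-\sum e_i^2$.

Next, let $\delta:W\to M_n(k)$ be a $B$-bimodule map with $\Tr\circ\,\delta=0$,
and extend it by zero on $B\oplus I$. Then $\phi+\epsilon\delta$ is an algebra
map, because $W$ has square zero in $\Lambda/I=B\oplus W$. It is trace
preserving, because $\Tr\circ\,\delta=0$ and $\delta$ vanishes on $R=k\oplus\m$.
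By \eqref{W}, such a $\delta$ amounts to the choice of an element of
$\phi(f_i)M_n(k)\phi(f_j)$ for each arrow from $i$ to $j$, of trace zero when
$i=j$. So these maps form a space of dimension
$\sum_i\bigl(a_{ii}(e_i^2-1)+e_is_i\bigr)$.

The two spaces meet in zero since $W\subset J$, and we add their dimensions.
\end{proof}

\begin{example}
For the quantum plane $k\langle u,v\rangle/(uv+vu)$ at the origin we have $r=1$,
$e_1=2$ and $a_{11}=2$. The bound is $6>n^2+1$, which detects the singular point
computed in \cite[Example 1]{LB}.
\end{example}

\begin{lemma}\label{one}
If $A$ is a smooth Cayley-Hamilton order, then $\Lambda$ contains an idempotent
of trace one.
\end{lemma}

\begin{proof}
By \eqref{dim} and Lemma~\ref{tangent} we have $\sum w_i\leq 1$. Suppose that
$e_i\geq 2$ for all $i$. We will find a vertex $i$ such that all paths from $i$
to $i$ are powers of a single one. Then $f_i\Delta f_i$ is commutative by
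\eqref{paths}, which is absurd for a central simple algebra of degree
$e_i\geq 2$.

\medskip\noindent
{\bf Case 1: $r=1$.} If $a_{11}\geq 2$, then $w_1\geq e_1^2-2\geq 2$. So there is
at most one loop, as required.

\medskip\noindent
{\bf Case 2: $r\geq 2$.} Fix $i$ and choose $l\neq i$. As $f_i\Delta f_l\neq 0$,
there is a path from $i$ to $l$, and so $s_i\geq 2$. If there is a loop at $i$,
this gives $w_i\geq e_is_i-1\geq 3$. If there is none, sort the paths from $i$ to
$l$ by their first arrow $\alpha$ to obtain
\[
f_i\Delta f_l=\sum_{\alpha:\,i\to j}\alpha\, f_j\Delta f_l .
\]
Taking dimensions gives $e_ie_l\leq s_ie_l$, so $w_i=e_i(s_i-e_i)$ is either
zero or at least two.

Since $\sum w_i\leq 1$, there are no loops and $\sum_j a_{ij}e_j=e_i$ for every
$i$. Consider the vertices where $e_i$ is smallest. By the last equation exactly
one arrow leaves each of them, and it ends at another such vertex. Starting from
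one of these vertices there is therefore only one path of each length, so the
closed paths are powers of a single one.
\end{proof}

Now let $(X,\Ascr)$ be a noncommutative smooth model of $\Sigma$. Only finitely
many irreducible curves of $X$ lie in the non-Azumaya locus of $\Ascr$. By (f)
there is a birational morphism $\rho:S\to X$, with $S$ smooth and projective,
such that their strict transforms $D_1,\dots,D_m$ are smooth and pairwise
disjoint. We claim that every other irreducible curve $D\subset S$ is unramified.

If $\rho(D)$ is a curve, then $D$ and $\rho(D)$ have the same local ring, because
$X$ is normal. The stalk of $\Ascr$ is an Azumaya order over this ring, and
\eqref{unram} applies.

If $\rho(D)$ is a point $p$, the local homomorphism $\Oscr_{X,p}\to\Oscr_{S,D}$
extends to the completions. It induces a ring map
\[
\Ascr_p\otimes_{\Oscr_{X,p}}\hat\Oscr_{X,p}\longrightarrow\Sigma\otimes_K\hat K_D
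\]
compatible with reduced traces. By Lemma~\ref{one} the target contains an
idempotent of trace one. So it is isomorphic to $M_n(\hat K_D)$, which contains
$M_n(\hat\Oscr_D)$, and \eqref{unram} applies again.

Hence \emph{the ramification divisor on $S$ is a union of some of the disjoint
smooth curves $D_1,\dots,D_m$.}

\section{Idempotents in maximal orders}\label{suf}

Conversely, let $\Ascr$ be a maximal order in $\Sigma$ on a smooth projective
surface $S$, ramified along disjoint smooth curves. At a closed point $p\in S$
we can choose regular parameters $x,y$ such that no curve through $p$ is
ramified, except possibly $x=0$. Put
\[
R=\hat\Oscr_{S,p}=k[[x,y]],\qquad \Lambda=\Ascr_p\otimes_{\Oscr_{S,p}}R .
\]
By (d), $\Ascr_p$ and $\Lambda$ are free over their centers.

\begin{lemma}\label{dual}
$x\Lambda^\vee\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $G$ be a Gram matrix of $A=\Ascr_p$, and hence of $\Lambda$. It suffices to
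show that $xG^{-1}$ is regular at each height one prime $\q$ of $\Oscr_{S,p}$.
For $\q\neq(x)$ this holds because $A_\q$ is Azumaya. Let $\q=(x)$. After
multiplication by a large power of $x$, the bimodules $A_\q$ and $xA_\q^\vee$
become two-sided ideals of $A_\q$, so by (d) one of them contains the other. But
$1\notin xA_\q^\vee$, since $\tr 1=n$ is a unit. Hence $xA_\q^\vee\subset A_\q$.
\end{proof}

\begin{lemma}\label{prim}
Every primitive idempotent $f$ of $\Lambda$ has trace one.
\end{lemma}

\begin{proof}
Put $e=\tr f$ and $\Gamma=f\Lambda f$. The Peirce decomposition makes $\Gamma$ an
orthogonal direct summand of $\Lambda$ for the trace form. So $\Gamma$ is a free
$R$-order of degree $e$ with $x\Gamma^\vee\subset\Gamma$, and $\Gamma[1/x]$ is
Azumaya by (c). It follows that $\bar\Gamma=\Gamma/y\Gamma$ is a $k[[x]]$-order
in a central simple $k((x))$-algebra of degree $e$, which is $M_e(k((x)))$ by
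(e). The reduced trace of an Azumaya algebra commutes with base change, so a
Gram matrix of $\Gamma$ reduces to one of $\bar\Gamma$. Therefore
$x\bar\Gamma^\vee\subset\bar\Gamma$.

Choose a $\bar\Gamma$-stable lattice $L\subset k((x))^e$, and a basis of $L$
adapted to a composition series of the $\bar\Gamma$-module $L/xL$. By (b),
$\bar\Gamma$ has only one simple module, and it has dimension one. So each
element of $\bar\Gamma$ is a matrix over $k[[x]]$ whose diagonal entries are
congruent to one another modulo $x$.

Suppose that $e\geq 2$ and put $h=E_{11}-E_{22}$. Then
$\Tr(h\bar\Gamma)\subset xk[[x]]$, so
$h\in x\bar\Gamma^\vee\subset\bar\Gamma$. But the diagonal entries $1$ and $-1$
of $h$ are not congruent modulo $x$. Hence $e=1$.
\end{proof}

It follows that $1=f_1+\dots+f_n$ with orthogonal idempotents $f_i\in\Lambda$ of
trace one. Each $f_i\Lambda f_j$ is a direct summand of $\Lambda$, so it is free,
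of rank one by (a). The action on $\Lambda f_1=\bigoplus_i f_i\Lambda f_1$
embeds $\Lambda$ in $M_n(R)$ in such a way that $f_i=E_{ii}$, and
\[
\Lambda=\bigoplus_{i,j}Ru_{ij},\qquad u_{ij}=c_{ij}E_{ij},\qquad c_{ij}\in R .
\]
The Gram matrix of this basis is a monomial matrix with entries $c_{ij}c_{ji}$,
and these divide $x$ by Lemma~\ref{dual}. So we can take $c_{ij}\in\{1,x\}$, and
at least one of $c_{ij}$, $c_{ji}$ equals $1$. The relation $c_{ij}=1$ is also
transitive, because $\Lambda$ is a ring. It is thus a total preorder, and there
is a surjection $b:\{1,\dots,n\}\to\{1,\dots,r\}$, for some $r$, with
\[
c_{ij}=\begin{cases}1&\text{if } b(i)\leq b(j),\\ x&\text{if } b(i)>b(j).\end{cases}
\]
We call the fibers of $b$ \emph{blocks}.

We can now list the representations of $\Lambda$. For elements
$t=(t_1,\dots,t_r)$ of a commutative ring, consider the labeled oriented cycle
\[
1\xrightarrow{\ t_1\ }2\xrightarrow{\ t_2\ }\cdots
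\xrightarrow{\ t_{r-1}\ }r\xrightarrow{\ t_r\ }1 .
\]
Let $m_{ij}(t)$ be the product of the labels along the shortest oriented path
from $b(i)$ to $b(j)$, the empty product being $1$. Concatenating two such paths
gives
\[
m_{ij}(t)\,m_{jl}(t)=(t_1\cdots t_r)^{\nu}\,m_{il}(t),
\]
where $\nu\in\{0,1\}$ depends only on $i,j,l$. As $c_{ij}=m_{ij}(1,\dots,1,x)$,
we also have $u_{ij}u_{jl}=x^\nu u_{il}$. Now let $t_1,\dots,t_r,s$ be elements
of a test ring $T$ such that $t_1\cdots t_r$ and $s$ are nilpotent. By these two
identities, the rule
\[
x\mapsto t_1\cdots t_r,\qquad y\mapsto s,\qquad u_{ij}\mapsto m_{ij}(t)E_{ij}
\]
defines an algebra map $\phi_{t,s}:\Lambda\to M_n(T)$. It is trace preserving,
since $u_{ij}$ and its image both have trace $1$ for $i=j$ and trace $0$
otherwise.

\begin{lemma}\label{reps}
For a test ring $T$, every trace preserving map $\phi:\Lambda\to M_n(T)$ has the
form $g\phi_{t,s}g^{-1}$ with $g\in GL_n(T)$.
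\end{lemma}

\begin{proof}
The restriction of $\phi$ to $R$ is a $k$-algebra map to $T$. It is local, so it
is determined by the nilpotent elements $\phi(x)$ and $s=\phi(y)$. The
$\phi(u_{ii})$ are orthogonal idempotents of trace one with sum $1$, so they
split $T^n$ into $n$ free modules of rank one. In each block, pick an index $j$
and a generator $v_j$ of the image of $\phi(u_{jj})$, and put
$v_i=\phi(u_{ij})v_j$ for the other indices $i$ of that block.

In the basis $v_1,\dots,v_n$ we have $\phi(u_{ij})=\tau_{ij}E_{ij}$ for all
$i,j$, with $\tau_{ij}=1$ when $b(i)=b(j)$. Multiplying by matrix units within
blocks shows that $\tau_{ij}$ depends only on $b(i)$ and $b(j)$. If $r=1$, take
$t_1=\phi(x)$. If $r\geq 2$, take $t_{b(i)}=\tau_{ij}$ where
$b(j)\equiv b(i)+1 \pmod r$. Multiplying along a shortest path then gives
$\tau_{ij}=m_{ij}(t)$ for all $i,j$, and multiplying once around the cycle gives
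$\phi(x)=t_1\cdots t_r$.
\end{proof}

Let $A$ be the sections of $\Ascr$ over an affine open set, $T'\to T$ a
surjection of test rings, and $\phi$ a $T$-point of $\trep_n A$. It lies over
some closed point $p$ and kills a power of the maximal ideal of $p$, so it
extends to a trace preserving map on the completion $\Lambda$ at $p$. Write this
map as $g\phi_{t,s}g^{-1}$ and choose arbitrary lifts $g',t',s'$ to $T'$. The
kernel of $T'\to T$ is nilpotent, so $g'$ is invertible and $t'_1\cdots t'_r$ and
$s'$ are nilpotent. The restriction of $g'\phi_{t',s'}g'^{-1}$ to $A$ is a
$T'$-point lifting $\phi$. By (g), $\trep_n A$ is smooth.

Hence \emph{$(S,\Ascr)$ is a noncommutative smooth model of $\Sigma$.} Together
with section~\ref{nec}, this proves Le Bruyn's theorem.

\begin{theorem}
Let $k$ be algebraically closed of characteristic zero, $K$ a function field in
two variables over $k$, and $\Sigma$ a central simple $K$-algebra. The following
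are equivalent.
\begin{enumerate}
\item $\Sigma$ has a noncommutative smooth model.
\item On some smooth projective surface $S$ with function field $K$, a maximal
$\Oscr_S$-order in $\Sigma$ has as its ramification divisor a disjoint union of
smooth irreducible curves.
\end{enumerate}
For any $S$ as in the second condition, every maximal $\Oscr_S$-order in $\Sigma$
is a noncommutative smooth model.
\end{theorem}

\end{document}
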